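\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On the multiplicity of the eigenvalues of the biharmonic operator on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $0<a_1\le\dots\le a_N$ be arbitrary. We prove that these numbers, with their repetitions, are the first non-zero eigenvalues of the biharmonic operator with Neumann boundary conditions on some smooth connected planar domain. The Poisson ratio is arbitrary, and the eigenfunctions can be prescribed up to a small error. We also prove that the first eigenvalue and the first buckling load of a clamped planar plate can have any multiplicity.

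\section{Introduction and statement of the main results}

Let $\Omega$ be a smooth domain in $\R^2$, that is, a bounded connected open set with $C^\infty$ boundary, and let $\sigma\in(-1,1)$. The vibrations of a homogeneous free plate with shape $\Omega$ and Poisson ratio $\sigma$ are governed by
\begin{equation}\label{free}
\begin{cases}
\Delta^2u=\mu u & \text{in }\Omega,\\
(1-\sigma)\partial^2_{\nu\nu}u+\sigma\Delta u=0 & \text{on }\partial\Omega,\\
(1-\sigma)\operatorname{div}_{\partial\Omega}(D^2u\,\nu)_{\partial\Omega}+\partial_\nu\Delta u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
This is the eigenvalue problem in $L^2(\Omega)$ for the quadratic form
\[
Q_\Omega(u)=\int_\Omega q(D^2u)\,dx,\qquad q(X)=(1-\sigma)|X|^2+\sigma(\operatorname{tr}X)^2,\qquad u\in H^2(\Omega).
\]
The kernel consists of the affine functions, so the eigenvalues are
\[
0=\mu_1=\mu_2=\mu_3<\mu_4(\Omega)\le\mu_5(\Omega)\le\dots\nearrow+\infty .
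\]
We also consider the vibration and the buckling of a clamped plate,
\begin{align}
\Delta^2u&=\lambda u\ \text{ in }\Omega, & u=\partial_\nu u&=0\ \text{ on }\partial\Omega,\label{clamped}\\
\Delta^2u&=-\lambda\Delta u\ \text{ in }\Omega, & u=\partial_\nu u&=0\ \text{ on }\partial\Omega,\label{buckling}
\end{align}
and in either case we write $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for the eigenvalues.

We study two questions. Is the multiplicity of the fundamental tone of a planar plate bounded by a universal constant? More generally, which finite sequences occur at the bottom of the spectrum?

For the Laplacian these questions are classical. The first Dirichlet eigenvalue is simple. By the nodal arguments of Cheng \cite{Ch} and Nadirashvili \cite{Na}, the first non-zero Neumann eigenvalue of a planar domain has multiplicity at most three, however many holes there are. Colin de Verdi\`ere \cite{CdV87} proved that on closed manifolds of dimension at least three any finite part of the spectrum can be prescribed, with multiplicities. For the Neumann problem in the plane he obtained all strictly increasing sequences. Thus dimension two is exceptional for membranes.

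Nodal arguments are not available for plates, and much less is known. Coffman, Duffin and Shaffer \cite{CDS} showed that the first eigenvalue of \eqref{clamped} is double on an annulus with a small hole, and triple for one critical radius; see also \cite[Chapter 3]{GGS}. Buckling of annuli is studied in \cite{BP}. Lvovsky and Mangoubi \cite{LM} proved that no eigenvalue of the clamped disk has multiplicity greater than six. To our knowledge, for none of the three problems above was it known whether the multiplicity of the first positive eigenvalue is bounded.

Our starting point is a discovery of Ferraresso and Provenzano \cite{FP}. They showed that on a thin tube around a closed curve, problem \eqref{free} with $\sigma=0$ converges to a \emph{system}. Besides the displacement $u$, the normal derivative $w$ survives as a second unknown, which carries energy but no mass. We read this as follows: a thin piece of membrane transmits one number, whereas a thin piece of plate transmits the three numbers $(u,u',w)$, that is, an affine function. Two tubes which meet in the plane can therefore carry independent signals through the junction. This removes the planar obstruction completely.

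\begin{theorem}\label{main}
Let $\sigma\in(-1,1)$ and $0<a_1\le\dots\le a_N$. For every sufficiently small $A>0$ there is a smooth domain $\Omega\subset\R^2$ of area $A$ such that
\[
\mu_{j+3}(\Omega)=a_j\quad(j=1,\dots,N),\qquad \mu_{N+4}(\Omega)>a_N .
\]
More precisely, let $\Omega_0\subset\R^2$ be bounded, open and connected, let $f_1,\dots,f_N\in L^2(\Omega_0)$ be orthonormal and orthogonal to the affine functions, and let $\eps>0$. For every sufficiently small $A>0$ there is a smooth domain $\Omega\subset\Omega_0$ with $|\Omega_0\setminus\Omega|<\eps$ such that
\[
|\Omega|^2\mu_{j+3}(\Omega)=A^2a_j\quad(j=1,\dots,N),\qquad |\Omega|^2\mu_{N+4}(\Omega)>A^2a_N,
\]
and there are corresponding orthonormal eigenfunctions $u_j$ which, extended by zero, satisfy $\|u_j-f_j\|_{L^2(\Omega_0)}<\eps$.
\end{theorem}

The first statement follows from the second by a dilation. For clamped plates the normal derivative again plays the main role, this time on small openings between adjacent rooms.

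\begin{theorem}\label{main2}
Consider either \eqref{clamped} or \eqref{buckling}. For every $N\ge1$ there is $\delta_N>0$ with the following property. If $0<a_1\le\dots\le a_N\le(1+\delta_N)a_1$, then there is a smooth domain $\Omega\subset\R^2$ such that
\[
\lambda_j(\Omega)=a_j\quad(j=1,\dots,N),\qquad \lambda_{N+1}(\Omega)>a_N .
\]
\end{theorem}

\begin{remark}
Taking $a_1=\dots=a_N$, we see that in each of the three problems the first positive eigenvalue can have multiplicity exactly $N$, for every $N$.
\end{remark}

\begin{remark}
Some restriction on the data is necessary in both theorems. In Theorem \ref{main} the area cannot be arbitrary, since $|\Omega|^2\mu_j(\Omega)\le Cj^2$ by \cite{La}. In Theorem \ref{main2} the ratios cannot be arbitrary, since $\lambda_2/\lambda_1$ is universally bounded by \cite{PPW}.
\end{remark}

\begin{remark}
Camar-Eddine and Seppecher \cite{CES} proved that three-dimensional elastic composites approximate every quadratic energy which vanishes on rigid motions. Guevara Vasquez, Milton and Onofrei \cite{GMO} synthesised all admissible responses of ideal planar spring networks, using the virtual crossings of Milton and Seppecher \cite{MS}. Proposition \ref{synthesis} below adapts their principle to plates. Here we need in addition a single homogeneous material, control of the bottom of the spectrum, and exact equalities between eigenvalues.
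\end{remark}

In both proofs we construct a family of domains whose resolvents are uniformly close to a finite-dimensional model. We then pass from approximate to exact eigenvalues by the topological argument of Colin de Verdi\`ere \cite{CdV87,CdV88}. The model for Theorem \ref{main2} is the triangular graph which he introduced in \cite{CdV98}.

Section \ref{prel} contains the stiffness of a tube and two lemmas on spectral convergence. Theorem \ref{main} is proved in Section \ref{proof1} and Theorem \ref{main2} in Section \ref{proof2}. Section \ref{final} gives an example and discusses the topology of the domains.

\section{Preliminaries and notation}\label{prel}

\subsection{Function spaces and quadratic forms}
All spaces are real, and functions on subsets of $\R^2$ are extended by zero. We denote by $\cP$ the three-dimensional space of affine functions on $\R^2$, with any fixed norm, and by $\mathbb B_r$ the disk of radius $r$ centred at the origin. For a function $u$ and a point $y$ we set
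\[
j_yu(x)=u(y)+\nabla u(y)\cdot(x-y),\qquad j_yu\in\cP .
\]
Note that $q(X)\ge(1-|\sigma|)|X|^2$ for symmetric matrices $X$.

Let $F:H\to[0,+\infty]$ be a lower semicontinuous quadratic form on a Hilbert space. We denote by $B(F)$ the self-adjoint operator which sends $f$ to the minimiser of $F(u)+\|u\|^2-2\langle f,u\rangle$. We regard $Q_\Omega$ as a form on $L^2(\R^2)$, equal to $+\infty$ outside $H^2(\Omega)$. For $c>0$, the non-zero eigenvalues of $B(cQ_\Omega)$ are then $(1+c\mu_j(\Omega))^{-1}$.

\subsection{Tubes and their stiffness}
Let $\gamma:[0,L]\to\R^2$ be a smooth simple arc parametrised by arc length. Let $\tau=\gamma'$, let $\nu$ be a unit normal, and write $\tau'=\kappa\nu$. For $\xi\in\R^2$ we define the mutually dual forms
\[
q_s(\xi)=(1-\sigma^2)(\xi\cdot\tau)^2+2(1-\sigma)(\xi\cdot\nu)^2,\qquad
q_s^*(\xi)=\frac{(\xi\cdot\tau)^2}{1-\sigma^2}+\frac{(\xi\cdot\nu)^2}{2(1-\sigma)},
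\]
where $\tau,\nu$ are evaluated at $s$. Every symmetric matrix $X$ satisfies
\begin{equation}\label{square}
q(X)=q_s(X\tau)+(X\nu\cdot\nu+\sigma X\tau\cdot\tau)^2 .
\end{equation}

Given functions $u(s)$ and $w(s)$, put $V=u'\tau+w\nu$. Then
\[
q_s(V')=(1-\sigma^2)(u''-\kappa w)^2+2(1-\sigma)(w'+\kappa u')^2 .
\]
For $\sigma=0$ this is the energy density of the system in \cite{FP}. The factor $1-\sigma^2$ appears for straight channels in \cite{AFL}. The affine function $P_s(x)=u(s)+V(s)\cdot(x-\gamma(s))$ satisfies $\partial_sP_s=V'(s)\cdot(x-\gamma(s))$. Accordingly, given a smooth width $g>0$ on $[0,L]$, we define the \emph{stiffness} of the tube by
\begin{equation}\label{stiff}
k(P)=\min\Big\{\int_0^Lg\,q_s(\xi)\,ds:\ \xi\in L^2((0,L);\R^2),\ \int_0^L\xi(s)\cdot(x-\gamma(s))\,ds=P(x)\Big\}
\end{equation}
for $P\in\cP$.

For $\ell\in\cP^*$ let $m_\ell(s)=\ell(x-\gamma(s))\in\R^2$, where $\ell$ acts on each component. If $m_\ell\equiv0$, then $\ell(1)\gamma'=0$ and hence $\ell=0$. So the linear map in the constraint of \eqref{stiff} is onto $\cP$, even when restricted to $\xi\in C_c^\infty$. It follows that $k$ is a positive definite quadratic form on $\cP$, and that \eqref{stiff} is also the infimum over $\xi\in C_c^\infty$. Maximising pointwise in $\xi$, we find the dual form
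\begin{equation}\label{dual}
k^*(\ell)=\sup_{P\in\cP}\big(2\ell(P)-k(P)\big)=\int_0^L\frac{q_s^*(m_\ell(s))}{g(s)}\,ds .
\end{equation}

A tube which is very narrow near one point measures only the value of $P$ at that point.

\begin{lemma}\label{spring}
Assume that $\gamma$ is straight near an interior point $p=\gamma(s_0)$. For small $\eta>0$ there are smooth widths $g^\eta>0$, constant near the ends of $\gamma$, whose stiffnesses satisfy
\[
(1-C\eta)P(p)^2\le k^\eta(P)\le P(p)^2+C\eta^2|\nabla P|^2\qquad\text{for all }P\in\cP .
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(-1,1)$ be even and non-negative, with $\int s^2\chi\,ds=1$, and set
\[
1/g^\eta(s)=(1-\sigma^2)\big(\eta+\eta^{-3}\chi((s-s_0)/\eta)\big).
\]
Write $M=\ell(x-p)$. Then $\ell(P)=\ell(1)P(p)+M\cdot\nabla P$, and $m_\ell(s)=M-\ell(1)(s-s_0)\tau(s_0)$ near $s_0$. Since $\chi$ is even, \eqref{dual} gives
\[
(k^\eta)^*(\ell)=\ell(1)^2+C_0\eta^{-2}q^*_{s_0}(M)+\eta\,r(\ell),
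\]
where $C_0>0$ and the form $r\ge0$ do not depend on $\eta$. Dropping $r$ and dualising gives the upper bound. For the lower bound use $k^\eta(P)\ge\ell(P)^2/(k^\eta)^*(\ell)$ with $\ell(P)=P(p)$.
\end{proof}

\subsection{Spectral convergence}
The first lemma is standard.

\begin{lemma}\label{conv}
Let $F_n,F$ be lower semicontinuous non-negative quadratic forms on $H$, with $B(F)$ compact. Assume that, along any subsequence,
\begin{enumerate}
\item[(a)] if $F_n(u_n)+\|u_n\|^2$ is bounded, then a further subsequence of $u_n$ converges strongly to some $u$, with $F(u)\le\liminf F_n(u_n)$;
\item[(b)] for each $u$ there are $u_n\to u$ with $\limsup F_n(u_n)\le F(u)$.
\end{enumerate}
Then $\|B(F_n)-B(F)\|\to0$.
\end{lemma}
\begin{proof}
Let $f_n\rightharpoonup f$. By (a) and (b), the minimisers $B(F_n)f_n$ converge strongly to the unique minimiser $B(F)f$. By compactness $B(F)f_n$ has the same limit. Hence $(B(F_n)-B(F))f_n\to0$ for every weakly convergent sequence, which proves the claim.
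\end{proof}

Next fix a subspace $E\subset H$ of dimension $N$, with orthogonal projection $\Pi_E$, and a compact interval $I$. Let $\mathcal B$ be the set of bounded self-adjoint operators $B$ whose spectrum avoids $\partial I$ and whose spectral projection $\Pi$ on $I$ satisfies $\|\Pi-\Pi_E\|<1$. This set is open. For $B\in\mathcal B$ define
\[
U_B=\Pi\,(\Pi_E\Pi|_E)^{-1/2}:E\to H,\qquad \Theta(B)=U_B^*BU_B\in\Sym(E).
\]
Both depend smoothly on $B$, and $U_B$ is an isometry onto the range of $\Pi$. Thus the spectrum of $B$ in $I$ is the spectrum of $\Theta(B)$, with multiplicities, and $U_B$ maps eigenvectors to eigenvectors. The following is the stability argument of \cite{CdV87,CdV88}.

\begin{lemma}\label{brouwer}
Let $T$ be a closed Euclidean ball centred at $0$, and let $T\ni t\mapsto B_t\in\mathcal B$ be continuous. Assume that $\varphi(t)=\Theta(B_t)$ is a homeomorphism of $T$ onto a neighbourhood of $\varphi(0)$ in $\Sym(E)$. Then there are $r,\delta>0$ with the following property. If $\tilde B_t$ is a continuous self-adjoint family with $\sup_T\|\tilde B_t-B_t\|<\delta$, and $\|Y-\varphi(0)\|\le r$, then $\Theta(\tilde B_t)=Y$ for some $t\in T$.
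\end{lemma}
\begin{proof}
Choose $r$ so that the closed ball $K$ of centre $\varphi(0)$ and radius $2r$ lies in $\varphi(T)$. For small $\delta$ we have $\tilde B_t\in\mathcal B$ and $\|\Theta(\tilde B_t)-\varphi(t)\|\le r$ on $T$. Then $Z\mapsto Y+Z-\Theta(\tilde B_{\varphi^{-1}(Z)})$ maps $K$ continuously into itself. By Brouwer's theorem it has a fixed point.
\end{proof}

\section{Proof of the result for free plates}\label{proof1}

\subsection{Networks of thin tubes}
Let $D_v$ be finitely many smooth domains with disjoint closures, and let $\gamma_e$ be finitely many disjoint arcs. Each $\gamma_e$ runs from $\partial D_{e^-}$ to $\partial D_{e^+}$ and otherwise avoids the sets $\overline{D_v}$. Near each end it is straight and orthogonal to a straight part of the boundary. We assume that the resulting graph is connected. Each arc has a smooth width $g_e>0$, constant near its ends, and a stiffness $k_e$.

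For $t=(t_e)$ in a compact set of vectors with positive entries, and for small $h>0$, let $\Omega_{h,t}$ be the union of the $D_v$ and of the tubes
\[
T_e=\big\{\gamma_e(s)+z\,h\,t_e\,g_e(s)\nu_e(s):\ 0\le s\le L_e,\ |z|<\tfrac12\big\},
\]
with the corners rounded as follows. Near an end of width $a$, this union is congruent to the dilation by $a$ of $\{x_1<0\}\cup\{|x_2|<\frac12\}$. We replace the latter by a fixed larger connected open set $J$, with smooth boundary, which differs from it only inside $\mathbb B_1$. Then $\Omega_{h,t}$ is a smooth domain.

Define a form on $L^2(\R^2)$ by
\[
S_t(u)=\sum_et_e\,k_e(P_{e^+}-P_{e^-})\qquad\text{if }u=\sum_vP_v1_{D_v}\text{ with }P_v\in\cP,
\]
and by $S_t(u)=+\infty$ otherwise.

\begin{proposition}\label{thin}
Let $c_{h,t}>0$ be continuous in $t$ and tend to $1$ uniformly as $h\to0^+$. Then $B(c_{h,t}h^{-1}Q_{\Omega_{h,t}})$ is norm continuous in $t$, and it converges in norm to $B(S_t)$ as $h\to0^+$, uniformly in $t$.
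\end{proposition}

\begin{proof}
For fixed $h$, the domains $\Omega_{h,t}$ are the images of one of them under diffeomorphisms of the plane which depend smoothly on $t$. Continuity therefore follows from Lemma \ref{conv} and Rellich's theorem.

For the convergence it suffices to check (a) and (b) of Lemma \ref{conv} along sequences $h\to0$, $t_h\to t$. The factors $c_{h,t}$ do not affect these conditions. The stiffness is homogeneous of degree one in the width, and all constants below are uniform in $t$. So on each tube we drop the index $e$ and write $g$ for $t_eg_e$.

\smallskip
\textbf{Step 1 (compactness).} Let $h^{-1}Q_{\Omega_{h,t}}(u_h)+\|u_h\|^2\le C$. By density we may assume that $u_h$ is smooth up to the boundary. Let $P_v^h$ be the $L^2(D_v)$ projection of $u_h$ on $\cP$. Then
\[
\|u_h-P_v^h\|_{H^2(D_v)}\le Ch^{1/2},
\]
and along a subsequence $P_v^h\to P_v$ for every $v$.

On a tube put $y_z(s)=\gamma(s)+zhg(s)\nu(s)$. Then $y_z=\gamma+O(h)$ and $y_z'=\tau+O(h)$, and the area element is $hg(1+O(h))\,ds\,dz$. In particular
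\begin{equation}\label{hess}
\int_{-1/2}^{1/2}\int_0^L|D^2u_h(y_z(s))|^2\,ds\,dz\le C .
\end{equation}
The end segments of the tube have length comparable to $h$, and the trace maps $H^1(D_v)$ into $L^4(\partial D_v)$. H\"older's inequality thus gives
\begin{equation}\label{ends}
\int_{-1/2}^{1/2}\Big(|j_{y_z(0)}u_h-P^h_{e^-}|^2+|j_{y_z(L)}u_h-P^h_{e^+}|^2\Big)dz\le Ch^{-1}h^{1/2}h=Ch^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{jet}
\partial_s\big(j_{y_z(s)}u_h\big)(x)=\big(D^2u_h(y_z)\,y_z'\big)\cdot(x-y_z).
\end{equation}
By \eqref{hess}--\eqref{jet}, the jets $j_{y_z(s)}u_h$ are bounded in $L^2(ds\,dz)$. Hence $\int_{T_e}u_h^2=O(h)$.

It remains to consider the rounded corners. On the fixed set $J\cap\mathbb B_2$, the $L^2$ norm of a function is controlled by the $L^2$ norm of its Hessian and by its own $L^2$ norm on $\mathbb B_2\cap\{x_1<0\}$. We rescale this inequality and use that $u_h$ is bounded in $L^\infty(D_v)$. This shows that the corners contribute $O(h^2)$ to $\|u_h\|^2$. Therefore $u_h\to u=\sum_vP_v1_{D_v}$ in $L^2(\R^2)$.

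\smallskip
\textbf{Step 2 (lower bound).} Put $\xi_h(s)=\int_{-1/2}^{1/2}D^2u_h(y_z(s))\tau(s)\,dz$. Integrating \eqref{jet} in $s$ and $z$, and using \eqref{hess} and \eqref{ends}, we obtain
\[
\int_0^L\xi_h\cdot(x-\gamma)\,ds=P_{e^+}-P_{e^-}+o(1).
\]
By \eqref{square}, Jensen's inequality and \eqref{stiff},
\[
h^{-1}\int_{T_e}q(D^2u_h)\,dx\ge(1-Ch)\int_0^Lg\,q_s(\xi_h)\,ds\ge t_ek_e(P_{e^+}-P_{e^-})-o(1).
\]
Summing over the tubes proves (a).

\smallskip
\textbf{Step 3 (upper bound).} Let $(P_v)$ be given. On each tube take $\xi\in C_c^\infty$ admissible and almost optimal in \eqref{stiff} for $P=P_{e^+}-P_{e^-}$. Set $P_s=P_{e^-}+\int_0^s\xi\cdot(x-\gamma)$, and in a fixed tubular neighbourhood of $\gamma$ define
\[
u\big(\gamma(s)+r\nu(s)\big)=P_s\big(\gamma(s)+r\nu(s)\big)-\frac\sigma2\,r^2\,\xi(s)\cdot\tau(s).
\]
This smooth function equals $P_{e^\pm}$ near the ends. We extend it by $P_v$ to $D_v$ and to the adjacent corners.

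Along $\gamma$ we have $\nabla u=\nabla P_s$, so $D^2u\,\tau=\xi$. Also $D^2u\,\nu\cdot\nu=-\sigma\,\xi\cdot\tau$. By \eqref{square}, $q(D^2u)=q_s(\xi)$ along $\gamma$, and so
\[
h^{-1}\int_{T_e}q(D^2u)\,dx\to\int_0^Lg\,q_s(\xi)\,ds .
\]
A diagonal argument in $\xi$ proves (b).
\end{proof}

\subsection{Planar networks with prescribed response}
Let $D_1,\dots,D_n\Subset\Omega_0$, $n\ge2$, be squares with rounded corners and disjoint closures. The open set $\cU=\Omega_0\setminus\bigcup_i\overline{D_i}$ is connected.

A \emph{network} is a finite connected multigraph whose vertices are the \emph{terminals} $D_i$ and some \emph{nodes}, with a non-negative quadratic form $k_e$ on $\cP$ attached to each edge. Its \emph{response} is the form on $\cP^n$ obtained by minimising $\sum_ek_e(P_{e^+}-P_{e^-})$ over the values $P_v\in\cP$ at the nodes. The response belongs to the space $\cQ$ of quadratic forms on $\cP^n/\cP$, where $\cP$ is embedded diagonally.

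We say that the network is \emph{drawn in $\cU$} if the nodes are points of $\cU$ and the edges are smooth arcs in $\cU$, disjoint except at common end nodes. We require the arcs to be straight near their ends, to leave each node in distinct directions, and to meet the terminals orthogonally at distinct points of the straight sides.

\begin{proposition}\label{synthesis}
Let $F_0\in\cQ$ be positive definite. There are a graph drawn in $\cU$, an interior point $p_e$ on each edge near which the edge is straight, and affine functions $t_e:\cQ\to\R$, with the following property. For all $F$ near $F_0$ the numbers $t_e(F)$ are positive, and the network with edge forms $t_e(F)P(p_e)^2$ has response $F$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (sums of squares).} Write $F_0=\sum_iy_i^2$ in suitable linear coordinates on $\cP^n/\cP$. Denote by $\ell^\alpha$ the functionals $y_i$ and $y_i\pm y_j$, $i<j$. Their squares span $\cQ$, and $F_0$ is a combination of these squares with strictly positive coefficients. Both properties survive a small perturbation of the $\ell^\alpha$. After such a perturbation, there are affine functions $\theta_\alpha$ on $\cQ$, positive near $F_0$, such that
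\[
F=\sum_\alpha\theta_\alpha(F)(\ell^\alpha)^2 .
\]

Each functional has the form $\ell^\alpha(P_1,\dots,P_n)=\sum_i\ell^\alpha_i(P_i)$, where $\ell^\alpha_1,\dots,\ell^\alpha_{n-1}\in\cP^*$ are arbitrary and $\sum_i\ell^\alpha_i=0$. Put $\Lambda^\alpha_i=\ell^\alpha_1+\dots+\ell^\alpha_i$. We choose the perturbation generically. Then all the functionals
\begin{equation}\label{list}
\Lambda_i^\alpha\quad(1\le i\le n-1),\qquad \ell_i^\alpha\quad(2\le i\le n-1),
\end{equation}
for all $\alpha$, are pairwise non-proportional and do not vanish on the constant $1$. In particular each of them is a non-zero multiple of the evaluation at a point of $\R^2$.

\smallskip
\textbf{Step 2 (a tree for each square).} Fix $\alpha$ and omit it. Introduce nodes with values $R_2,\dots,R_{n-1}\in\cP$, and set $R_1=P_1$ and $R_n=P_n$. Consider the tree with $2n-3$ edges whose energy is the sum of the squares of
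\[
d_i=\Lambda_i(R_i-R_{i+1})\quad(1\le i\le n-1),\qquad d_i'=\ell_i(P_i-R_i)\quad(2\le i\le n-1).
\]
Summation by parts gives $\sum d_i+\sum d_i'=\ell(P_1,\dots,P_n)$. This is the only constraint on these numbers. Indeed, $\Lambda_{i-1}$ and $\ell_i$ are independent, so we may choose $R_2,R_3,\dots$ in turn so as to prescribe $d_{i-1}$ and $d_i'$. The response of the tree is therefore $\ell^2/(2n-3)$.

Multiply the edge forms of the tree with index $\alpha$ by $(2n-3)\theta_\alpha(F)$, and take the union of all the trees, with common terminals. This network has response $F$.

\smallskip
\textbf{Step 3 (crossings).} Draw this network in $\cU$, allowing finitely many transversal double points between distinct edges. Place a new node at every crossing. If an edge with form $c\,\ell(P)^2$ is cut into $m$ pieces, give each piece the form $mc\,\ell(P)^2$.

The value $R$ at a new node enters the energy only through $\ell(R)$ and $\ell'(R)$, where $\ell,\ell'$ are two different functionals from \eqref{list}. These two numbers can be chosen independently. The minimisation over the new nodes thus splits into scalar problems, one for each old edge, and each of them restores the old form. The response is unchanged and no crossings remain.

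\smallskip
\textbf{Step 4 (position of the points).} Every edge now has a form $cP(p)^2$ with $p\in\R^2$, where $c$ is a fixed positive multiple of some $\theta_\alpha(F)$. Take two distinct lines through $p$ which meet $\cU$. Choose $p_1\ne p_2$ in $\cU$ on the first line and $p_3\ne p_4$ in $\cU$ on the second. Insert a node in the edge and double both halves, which creates no crossings. Give the first two parallel edges the forms $c'P(p_1)^2$ and $c'P(p_2)^2$, and the other two the forms $c'P(p_3)^2$ and $c'P(p_4)^2$.

Minimising over the new node gives a non-negative form on $\cP$. Its kernel is the sum of the two spaces of affine functions which vanish on one of the lines. This sum is $\{P:P(p)=0\}$, so the form is a positive multiple of $P(p)^2$. Taking $c'$ to be a suitable fixed multiple of $c$, we leave the response unchanged.

We do this for all edges, choosing all the new points distinct. Each edge $e$ now has a form $t_e(F)P(p_e)^2$ with $p_e\in\cU$. Mark an interior point on every edge. Since $\cU$ is a connected surface, some compactly supported diffeomorphism of $\cU$ sends each marked point to the corresponding $p_e$. Apply it to the drawing, and straighten the arcs near the points $p_e$ and near the nodes. The response depends only on the graph and its edge forms, so it is still $F$.
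\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1 (the model).} Take the squares of a fine grid which are compactly contained in $\Omega_0$, shrink them slightly and round their corners. Call them $D_1,\dots,D_n$, and let $D$ be their union. Let $H_0\simeq\cP^n$ be the space of functions $\sum_iP_i1_{D_i}$, and let $H_1$ be the orthogonal complement of $\cP1_D$ in $H_0$.

As the mesh and the shrinking tend to zero, $|\Omega_0\setminus D|\to0$ and the projection of $f_j$ on $H_1$ tends to $f_j$. So we may assume that $|\Omega_0\setminus D|<\eps$ and that there are orthonormal $e_1,\dots,e_N\in H_1$ with $\|e_j-f_j\|<\eps/2$.

Let $E$ be their span, and define $Y_0\in\Sym(E)$ by $Y_0e_j=a_je_j$. For $X\in\Sym(E)$ let $F_X$ be the form on $H_0$ of the operator
\[
0\ \text{ on }\cP1_D,\qquad Y_0+X\ \text{ on }E,\qquad a_N+2\ \text{ on }H_1\ominus E .
\]
We extend $F_X$ by $+\infty$ to $L^2(\R^2)$. As an element of $\cQ$, the form $F_0$ is positive definite. Let $T$ be a small closed ball around $0$ in $\Sym(E)$, on which $\|X\|\le\frac12\min(a_1,1)$ and Proposition \ref{synthesis} applies to $F_X$. With
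\[
B_X=B(F_X),\qquad I=\big[(2+a_N)^{-1},(1+a_1/4)^{-1}\big],
\]
the spectral projection of $B_X$ on $I$ is $\Pi_E$, and $\Theta(B_X)=(1+Y_0+X)^{-1}$. The hypotheses of Lemma \ref{brouwer} hold.

\smallskip
\textbf{Step 2 (approximation by domains).} Take the network of Proposition \ref{synthesis} and write $t_e(X)=t_e(F_X)$. We make three successive approximations. In the first two, uniformity in $X\in T$ follows by applying the argument to convergent sequences of parameters.

First, give each edge the width of Lemma \ref{spring}, with stiffness $k_e^\eta$. Let $F_X^\eta$ be the response for the edge forms $t_e(X)k_e^\eta$. The lower bound of that lemma gives $F_X^\eta\ge(1-C\eta)F_X$. Inserting node values which are optimal for $F_X$, the upper bound gives $\limsup_{\eta\to0}F_X^\eta\le F_X$ pointwise. Since $H_0$ is finite-dimensional, $B(F^\eta_X)\to B_X$ in norm, uniformly in $X$.

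Second, fix $\eta$. For each node $v$ choose a smooth convex neighbourhood of $0$ whose boundary is straight and orthogonal to the directions of the edges at $v$, where it meets the corresponding rays. A rounded polygon circumscribed about the unit circle will do. Dilate it by a small $\rho>0$, translate it to $v$, call it $D_v$, and shorten the edges accordingly. We are now in the setting of Proposition \ref{thin}. Let $S_X^{\eta,\rho}$ be the corresponding form, with $t=t(X)$.

By \eqref{dual}, the stiffnesses of the shortened edges tend to the positive definite forms $k_e^\eta$ as $\rho\to0$. Since the graph is connected, a bound on $S_X^{\eta,\rho}(u)+\|u\|^2$ bounds all the $P_v$. The part of $u$ on the node domains then tends to zero in $L^2$. Conditions (a) and (b) of Lemma \ref{conv} follow from the definition of the response. Hence $B(S_X^{\eta,\rho})\to B(F_X^\eta)$ in norm, uniformly in $X$.

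Third, fix $\rho$, and let $A_0$ be the total area of the terminals and of the node domains. Given $A>0$, set
\[
h=A^2/A_0^2,\qquad \Omega_X=\Omega_{h,t(X)},\qquad \tilde B_X=B\big(A^{-2}|\Omega_X|^2Q_{\Omega_X}\big).
\]
For small $A$ we have $D\subset\Omega_X\subset\Omega_0$. Also $A^{-2}|\Omega_X|^2=c_{h,t}h^{-1}$, with $c_{h,t}=|\Omega_X|^2/A_0^2\to1$ uniformly. By Proposition \ref{thin}, $\tilde B_X$ is continuous in $X$ and tends to $B(S_X^{\eta,\rho})$ uniformly as $A\to0$.

In conclusion, given $\delta>0$, we can choose $\eta$ and then $\rho$ so that $\sup_T\|\tilde B_X-B_X\|<\delta$ for all sufficiently small $A$.

\smallskip
\textbf{Step 3 (exact eigenvalues).} For small $\delta$, Lemma \ref{brouwer} gives $X\in T$ with $\Theta(\tilde B_X)=(1+Y_0)^{-1}$. Put $\Omega=\Omega_X$. Like $B_X$, the operator $\tilde B_X$ has exactly three eigenvalues above $I$, and these correspond to $\mu_1=\mu_2=\mu_3=0$. Its eigenvalues in $I$ are $(1+a_j)^{-1}$, $j=1,\dots,N$, and the others lie below $I$. This gives the stated values of $|\Omega|^2\mu_{j+3}(\Omega)$ and the strict inequality for $\mu_{N+4}(\Omega)$.

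The functions $u_j=U_{\tilde B_X}e_j$ are corresponding orthonormal eigenfunctions. Since $U_{B_X}e_j=e_j$, we have $\|u_j-e_j\|<\eps/2$ if $\delta$ is small. \qed

\section{Proof of the result for clamped plates}\label{proof2}

We treat both problems together. Put $\sD u=u$ for \eqref{clamped} and $\sD u=\nabla u$ for \eqref{buckling}, and let $H$ be the corresponding space of scalar or vector $L^2$ functions on $\R^2$. For a bounded open set $O$, define the compact operator $G_O\ge0$ on $H$ by
\[
\langle G_Of,f\rangle=\sup_{v\in C_c^\infty(O)}\big(2\langle f,\sD v\rangle-\|\Delta v\|^2\big).
\]
Recall that $\|\Delta v\|=\|D^2v\|$ for such $v$. The non-zero eigenvalues of $G_O$ are $1/\lambda_j(O)$, and $G_O$ increases with $O$.

Suppose that the sets $O_n$ are uniformly bounded and that $H_0^2(O_n)\to H_0^2(O)$ in the sense of Mosco. This means that weak limits of elements of $H^2_0(O_n)$ lie in $H_0^2(O)$, and that every element of $H_0^2(O)$ is a strong limit of such elements. Then $G_{O_n}\to G_O$ in norm, by Rellich's theorem and the argument of Lemma \ref{conv}.

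\smallskip
\textbf{Step 1 (the room).} Let $D$ be the regular dodecagon with centre $0$, inradius $1$ and a horizontal side. Its circumradius $\rho$ satisfies $\rho^4<1.15$. The first eigenfunction of the unit disk is radial. The first two eigenvalues of the unit disk are approximately $104.4$ and $452.0$ for \eqref{clamped}, and $14.7$ and $26.4$ for \eqref{buckling}. In both cases
\[
\lambda:=\lambda_1(D)\le\lambda_1(\mathbb B_1)<\lambda_2(\mathbb B_\rho).
\]
Let $\phi_*$ be the first eigenfunction of $\mathbb B_\rho$. By the last inequality, no first eigenfunction $\phi$ of $D$ satisfies $\langle\sD\phi,\sD\phi_*\rangle=0$. Hence $\lambda$ is simple. Also $\phi$ is invariant under every symmetry $\iota$ of $D$, because $\phi-\phi\circ\iota$ has this orthogonality property. We normalise $\|\sD\phi\|=1$. The function $\phi$ is smooth up to the open sides of $D$.

\smallskip
\textbf{Claim:} $\Delta\phi$ takes a value $m\ne0$ at some point of an open side.

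\emph{Proof of the Claim.} On a convex polygon, the solution in $H_0^2$ of $\Delta^2u=f$ with $f\in H^{-1}$ belongs to $H^3$ \cite[\S7.3]{Gr}. Thus $\phi\in H^3(D)$. Suppose that $\Delta\phi=0$ on all sides. Put $\beta=\sqrt\lambda$ for \eqref{clamped} and $\beta=\lambda$ for \eqref{buckling}. Then $\zeta=\Delta\phi+\beta\phi\in H_0^1(D)$ solves $\Delta\zeta=\beta\zeta$ or $\Delta\zeta=0$, respectively, so $\zeta=0$. The extension of $\phi$ by zero is then a compactly supported solution of $\Delta\phi+\beta\phi=0$ in $\R^2$. Hence it vanishes, a contradiction.

\smallskip
\textbf{Step 2 (the domain).} Identify $\R^2$ with $\mathbb C$. For each index $i=(k,l)$ with integers $k,l\ge0$ and $k+l\le N-1$, let $D_i$ and $\phi_i$ be the translates of $D$ and $\phi$ by $2k+2l\exp(\pi\sqrt{-1}/3)$. These \emph{rooms} belong to the tiling of the plane by regular dodecagons and equilateral triangles. Let $C_i$ be the open triangle of the tiling adjacent to the upper side of $D_i$. It fits in a disk of radius $\frac12$, so $\lambda_1(C_i)>\lambda$.

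Let $O_0$ be the disjoint union of the open sets $D_i$ and $C_i$. The largest eigenvalue of $G_{O_0}$ is $1/\lambda$. Its eigenspace $E_0$ has the orthonormal basis $\sD\phi_i$, and we identify $\sum_iz_i\sD\phi_i$ with $z=(z_i)$.

We call a \emph{wall} a side shared by two rooms, or by $D_i$ and $C_i$. By symmetry, each wall $e$ contains an interior point $x_e$ at which $\Delta\phi_i=m$ for the one or two adjacent rooms. Let $\mathcal T$ be the set of triples $\{(k,l),(k+1,l),(k,l+1)\}$ with $k+l\le N-2$. Each pair of adjacent rooms lies in exactly one triple. Let $n_i\le3$ be the number of triples containing $i$. For $t=(t_i)$ with $|t|\le\frac12$, set
\[
\alpha_e=1\ \text{ between two rooms},\qquad \alpha_e=10-3n_i-t_i>0\ \text{ between }D_i\text{ and }C_i .
\]
Let the \emph{window} $W_e$ be the open segment of the wall $e$ with centre $x_e$ and half-length $\eps\sqrt{\alpha_e}$. For small $\eps$, the set $O_{\eps,t}=O_0\cup\bigcup_eW_e$ is open and connected.

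\smallskip
\textbf{Step 3 (effect of the windows).} Put $R=G_{O_{\eps,t}}-G_{O_0}\ge0$. As $\eps\to0$, a weak limit of elements of $H_0^2(O_{\eps,t})$ has zero trace, together with its gradient, on the boundary of every room and triangle. It therefore belongs to $H_0^2(O_0)$. Hence $\|R\|\to0$, uniformly in $t$.

We now compute $R$ on $E_0$. Let $u=\sum_iz_i\phi_i$ and $f=\sD u$. The supremum defining $\langle G_{O_0}f,f\rangle$ is attained in $H_0^2(O_0)$ at $u/\lambda$. Expanding around this function gives
\[
\langle Rf,f\rangle=\sup_{v\in C_c^\infty(O_{\eps,t})}\big(2\mathcal L(v)-\|D^2v\|^2\big),\qquad
\mathcal L(v)=\langle\sD u,\sD v\rangle-\lambda^{-1}\langle\Delta u,\Delta v\rangle .
\]
Thus $\langle Rf,f\rangle$ is the square of the norm of $\mathcal L$ with respect to $\|D^2v\|$. Integration by parts in each room gives
\[
\mathcal L(v)=\lambda^{-1}\sum_e\int_{W_e}\big([\Delta u]\,\partial_\nu v-[\partial_\nu\Delta u]\,v\big)\,ds,
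\]
where $[\,\cdot\,]$ is the jump across the wall in the direction of its normal $\nu$.

The function $v$ vanishes near the wall on both sides of $W_e$. The trace and Poincar\'e inequalities at scale $\eps$ therefore give
\[
\int_{W_e}|\partial_\nu v|\,ds\le C\eps\|D^2v\|,\qquad \int_{W_e}|v|\,ds\le C\eps^2\|D^2v\|.
\]
Consequently
\begin{equation}\label{L}
\mathcal L(v)=\frac m\lambda\sum_eJ_e\int_{W_e}\partial_\nu v\,ds+O(\eps^2)\,|z|\,\|D^2v\| ,
\end{equation}
where $J_e=\pm(z_i-z_j)$ between $D_i$ and $D_j$, and $J_e=\pm z_i$ between $D_i$ and $C_i$.

For $r\ge2$ let $c^+(r)$ be the supremum of
\[
2\int_{-1}^1\partial_2\psi(x_1,0)\,dx_1-\int_{\mathbb B_r}|D^2\psi|^2\,dx
\]
over $\psi\in C^\infty(\overline{\mathbb B_r})$ vanishing near the slit $\{x_2=0,\ |x_1|\ge1\}$. Let $c^-(r)$ be the supremum over those $\psi$ which also have compact support in $\mathbb B_r$. Then $0<c^-\le c^+<\infty$, $c^-$ is non-decreasing, and $c^+$ is non-increasing.

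These two functions have the same limit $c\in(0,\infty)$ as $r\to\infty$. Indeed, an almost optimal $\psi$ for $c^+(r)$ has energy bounded independently of $r$. So its energy is at most $C/\log r$ on some dyadic annulus in $\mathbb B_r\setminus\mathbb B_2$. The slit crosses this annulus, and hence the scale-invariant Poincar\'e inequality holds there. Cutting $\psi$ off in the annulus yields $c^-(r)\ge c^+(r)-C/\log r$.

Now take disjoint disks of a small fixed radius $r_0$ around the points $x_e$. In each of them rescale by $v(x)=b^2\psi((x-x_e)/b)$ with $b=\eps\sqrt{\alpha_e}$, after a rotation. Restricting $v$ to these disks gives an upper bound, and taking $v$ supported in them gives a lower bound. We find that the squared norm of $v\mapsto\sum_eJ_e\int_{W_e}\partial_\nu v$ lies between the two numbers
\[
\eps^2\sum_e\alpha_eJ_e^2\,c^\pm\big(r_0/(\eps\sqrt{\alpha_e})\big).
\]
With \eqref{L} and $c_0=cm^2/\lambda^2$, this gives $\langle Rf,f\rangle=c_0\eps^2\big(\sum_e\alpha_eJ_e^2+o(1)|z|^2\big)$.

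For three numbers, the sum of the squares of their differences is three times the sum of their squares minus the square of their sum. Our choice of $\alpha_e$ thus yields, uniformly in $t$,
\begin{equation}\label{R}
\langle Rf,f\rangle=c_0\eps^2\big(10|z|^2-Y_t(z)+o(1)|z|^2\big),
\end{equation}
where
\[
Y_t(z)=\sum_{S\in\mathcal T}\Big(\sum_{i\in S}z_i\Big)^2+\sum_it_iz_i^2 .
\]
We also write $Y_t$ for the symmetric operator on $E_0$ defined by this form.

\smallskip
\textbf{Step 4 (passage to the limit).} Consider the operator
\[
M_{\eps,t}=11+(c_0\eps^2)^{-1}\big(\lambda^{-1}-G_{O_{\eps,t}}\big)
\]
and its blocks with respect to $H=E_0\oplus E_0^\perp$. By \eqref{R}, the block on $E_0$ is $1+Y_t+o(1)$, and $1+Y_t\ge\frac12$. The block on $E_0^\perp$ is at least $c_1\eps^{-2}$ for some $c_1>0$, by the spectral gap of $G_{O_0}$ and because $\|R\|\to0$. The off-diagonal block is $o(\eps^{-1})$, since $R\ge0$ implies
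\[
\|Rf\|^2\le\|R\|\,\langle Rf,f\rangle=o(\eps^2)\|f\|^2\qquad\text{for }f\in E_0 .
\]
By block inversion, $M_{\eps,t}$ is positive definite for small $\eps$, and
\begin{equation}\label{limit}
M_{\eps,t}^{-1}\to B_t:=(1+Y_t)^{-1}\oplus0\qquad\text{in norm, uniformly in }t .
\end{equation}

The largest eigenvalue of $B_0$ is $1$, with eigenspace $E=\ker Y_0$. This kernel is defined by the relations $z_{k,l+1}=-z_{k,l}-z_{k+1,l}$. So it has dimension $N$, with coordinates $y_k=z_{k,0}$, and on $E$
\[
z_{k,l}=(-1)^l\sum_{p=0}^l\binom lp\,y_{k+p}.
\]
The polynomial $z_{k,l}^2$ contains the monomial $y_ky_{k+l}$, and all its other monomials $y_py_{p'}$ have $|p-p'|<l$. Hence the $N(N+1)/2$ forms $z_i^2|_E$ are a basis of the quadratic forms on $E$.

Let $I=[b_0,2]$, where $b_0<1$ lies above the rest of the spectrum of $B_0$. Since $B_0$ is the identity on $E$, the differential of $t\mapsto\Theta(B_t)$ at $0$ is $t\mapsto-\sum_it_iz_i^2|_E$. This is an isomorphism. By the inverse function theorem, Lemma \ref{brouwer} applies on a small ball $T$, on which we may also assume $\|B_t\|\le\frac32$. Let $r$ and $\delta<\frac12$ be given by that lemma. By \eqref{limit} we can fix $\eps$ so that $\sup_T\|M_{\eps,t}^{-1}-B_t\|<\delta/2$.

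\smallskip
\textbf{Step 5 (smoothing and conclusion).} By stretching the windows along their walls, we write $O_{\eps,t}=\Phi_t(O_{\eps,0})$, where the $\Phi_t$ are diffeomorphisms of the plane depending smoothly on $t$. Let $\Omega^n$ be an increasing exhaustion of $O_{\eps,0}$ by smooth domains. The operators $G_{\Phi_t(\Omega^n)}$ and $G_{O_{\eps,t}}$ are norm continuous in $t$. For each $t$ the norm of their difference decreases to zero as $n\to\infty$. By Dini's theorem the convergence is uniform on $T$. Therefore, for a large fixed $n$, the continuous family
\[
\tilde B_t=\Big(11+(c_0\eps^2)^{-1}\big(\lambda^{-1}-G_{\Phi_t(\Omega^n)}\big)\Big)^{-1}
\]
is positive and within $\delta$ of $B_t$.

By Lemma \ref{brouwer}, any $N$ numbers close enough to $1$ are the $N$ largest eigenvalues of $\tilde B_t$ for some $t$, and the rest of the spectrum lies below $I$. The operator $\tilde B_t$ is a strictly increasing continuous function of $G_{\Phi_t(\Omega^n)}$. So any $N$ numbers close enough to $(\lambda^{-1}+10c_0\eps^2)^{-1}$ are the first $N$ eigenvalues of one of the smooth domains $\Phi_t(\Omega^n)$, and the next eigenvalue is strictly larger. A dilation completes the proof of Theorem \ref{main2}. \qed

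\section{Final remarks}\label{final}

\subsection{The straight tube}
For a segment of length $L$ with midpoint $p$ and width $g\equiv1$, formula \eqref{dual} gives
\[
k(P)=\frac{12(1-\sigma^2)}{L^3}P(p)^2+\frac{1-\sigma^2}{L}(\partial_\tau P)^2+\frac{2(1-\sigma)}{L}(\partial_\nu P)^2 .
\]
The last term is the contribution of the unknown $w$ of \cite{FP}. Without it the stiffness would be degenerate.

For the Laplacian, the space $\cP$ is replaced by the constants. Any two linear functionals on that space are proportional, and Step 3 in the proof of Proposition \ref{synthesis} fails, as it must in view of \cite{Ch,Na}.

\subsection{On the topology of the domains}
The domains of Theorem \ref{main2} can be taken with $(N-1)^2$ holes, which is the number of independent cycles in the adjacency graph of the rooms. The networks of Theorem \ref{main} also have many cycles. Our proofs use these cycles in an essential way. We do not know whether the multiplicity of the fundamental tone is bounded among simply connected plates, or among convex ones.

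\begin{thebibliography}{99}

\bibitem{AFL} J.~M. Arrieta, F. Ferraresso and P.~D. Lamberti, Spectral analysis of the biharmonic operator subject to Neumann boundary conditions on dumbbell domains, \emph{Integral Equations Operator Theory} 89 (2017), 377--408.

\bibitem{BP} D. Buoso and E. Parini, The buckling eigenvalue problem in the annulus, \emph{Commun. Contemp. Math.} 23 (2021).

\bibitem{CES} M. Camar-Eddine and P. Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.

\bibitem{Ch} S.-Y. Cheng, Eigenfunctions and nodal sets, \emph{Comment. Math. Helv.} 51 (1976), 43--55.

\bibitem{CDS} C.~V. Coffman, R.~J. Duffin and D.~H. Shaffer, The fundamental mode of vibration of a clamped annular plate is not of one sign, in \emph{Constructive Approaches to Mathematical Models}, Academic Press, 1979, 267--277.

\bibitem{CdV87} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 599--615.

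\bibitem{CdV88} Y. Colin de Verdi\`ere, Sur une hypoth\`ese de transversalit\'e d'Arnold, \emph{Comment. Math. Helv.} 63 (1988), 184--193.

\bibitem{CdV98} Y. Colin de Verdi\`ere, Multiplicities of eigenvalues and tree-width of graphs, \emph{J. Combin. Theory Ser. B} 74 (1998), 121--146.

\bibitem{FP} F. Ferraresso and L. Provenzano, On the eigenvalues of the biharmonic operator with Neumann boundary conditions on a thin set, arXiv:2108.03969.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GMO} F. Guevara Vasquez, G.~W. Milton and D. Onofrei, Complete characterization and synthesis of the response function of elastodynamic networks, \emph{J. Elasticity} 102 (2011), 31--54.

\bibitem{La} A. Laptev, Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces, \emph{J. Funct. Anal.} 151 (1997), 531--545.

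\bibitem{LM} Y. Lvovsky and D. Mangoubi, Bounded multiplicity for eigenvalues of a circular vibrating clamped plate, arXiv:1907.12855.

\bibitem{MS} G.~W. Milton and P. Seppecher, Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency, \emph{Proc. R. Soc. A} 464 (2008), 967--986.

\bibitem{Na} N.~S. Nadirashvili, Multiple eigenvalues of the Laplace operator, \emph{Math. USSR-Sb.} 61 (1988), 225--238.

\bibitem{PPW} L.~E. Payne, G. P\'olya and H.~F. Weinberger, On the ratio of consecutive eigenvalues, \emph{J. Math. and Phys.} 35 (1956), 289--298.

\end{thebibliography}

\end{document}
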